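\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\divv}{\operatorname{div}_v}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathscr K}
\newcommand{\A}{\mathscr A}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathbb W}
\newcommand{\B}{\mathrm{BMO}^{-1}_{\K}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fb}{\mathfrak b}
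\newcommand{\sM}{\mathsf M}
\newcommand{\bs}{b_{\mathrm s}}
\newcommand{\bb}{b_{\mathrm b}}
\newcommand{\eps}{\varepsilon}

\title[Kinetic equations with large critical forces]{Kinetic SDEs and kinetic Fokker--Planck equations with critical forces of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jabir, Kinzebulatov and Yue proved well-posedness of kinetic SDEs and kinetic Fokker--Planck equations whose drift is, up to a bounded term, small in a critical Morrey class. We show that the part of the drift which is divergence-free in the velocity need be neither small nor locally integrable. It can be any distribution in a kinetic version of $\mathrm{BMO}^{-1}$. By velocity averaging, this includes every force $F(t,x)$ in the endpoint space $L^\infty_tB^{-1/3}_{\infty,\infty}$. We obtain a Sobolev theory, weak existence and conditional uniqueness from every point, the strong Feller property and, for divergence-free drifts, two-sided Gaussian bounds. The exponent $-1/3$ is sharp.
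\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Brief overview of the paper}
Let $d\ge1$. We consider the position and velocity $Z=(X,V)\in\R^{2d}$ of a particle governed by
\begin{equation}\label{sde}
dX_t=V_t\,dt,\qquad dV_t=-b(t,X_t,V_t)\,dt+\sqrt2\,dW_t,
\end{equation}
together with the forward and backward equations
\begin{equation}\label{pde}
\lambda\eta+\K\eta-\divv(b\eta)=f,\qquad \lambda u+L_bu=f.
\end{equation}
Here $\K=Y-\Delta_v$, $Y=\partial_t+v\cdot\nabla_x$ and $L_b=\K^*+b\cdot\nabla_v$.

Jabir, Kinzebulatov and Yue \cite[Theorems 3.3, 3.6 and 3.10]{JKY} solved these problems for $b=\bs+\bb$, where $\bb$ is bounded and $\bs$ is small in the critical kinetic Morrey class with exponent $q>1$. They also showed that smallness cannot simply be dropped. Their counterexample, however, compresses velocities, and a force depending only on time and position cannot do that.

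We extend their theory to drifts
\begin{equation}\label{H}\tag{H}
\begin{gathered}
b=b_0+\bs+\bb,\qquad \divv b_0=0,\\
\|b_0\|_{\B}\le A,\qquad \|\bs\|_{\M^q}\le\eps,\qquad \bb\in L^\infty,
\end{gathered}
\end{equation}
where $A$ is \emph{arbitrary}. The spaces $\B$ and $\M^q$ are defined in Section \ref{sec:geom}.

\subsection*{Examples}
By Proposition \ref{prop:examples}, each of the following can be taken as $b_0$, whatever its size.

1. Any field in $\M^1$ with $\divv b_0=0$. This covers all forces $F(t,x)$ in the Morrey classes of \cite{JKY}, such as $\kappa|t|^{-1/2}e$ and $\kappa|x|^{-1/3}e$, and also the endpoint $q=1$.

2. Any $F\in L^\infty(\R;B^{-1/3}_{\infty,\infty}(\R^d))$. An example is the gradient of a $2/3$-H\"older potential, which may be nowhere differentiable.

3. The $N$-particle force $b^i=N^{-1}\sum_{j\ne i}K_{ij}(x^i-x^j)$ with $K_{ij}\in B^{-1/3}_{\infty,\infty}$. For $K_{ij}(y)=\kappa_{ij}y|y|^{-4/3}$, the results of \cite{JKY} need an $N$-dependent bound on $\kappa_{ij}$. Here $N$ and $\kappa_{ij}$ are unrestricted.

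\subsection{Main contributions of the paper}
For every $A$ we find an exponent $q_A\in[1,2)$, with $q_A\to q_0=1$ as $A\to0$. Suppose that $q>q_A$ and $\eps$ is small. Then \eqref{pde} is well posed in kinetic Sobolev spaces, as is the Cauchy problem with a point mass as initial datum (Theorem \ref{thm:pde}). From every initial point, the regularized SDEs converge to a strong Feller solution of \eqref{sde}, which is unique in a Krylov-type class (Theorem \ref{thm:sde}). The case $A=0$ is the setting of \cite{JKY}, with its whole range $q>1$. If $b=b_0$, no smallness condition remains, and the transition density satisfies two-sided Gaussian bounds (Theorem \ref{thm:gauss}).

Section \ref{sec:counter} shows that these results are sharp in three respects. Uniqueness fails for forces in $L^\infty_tB^{-\alpha}_{\infty,\infty}$ if $\alpha>1/3$. For potential forces, the Gaussian bounds are equivalent to a $2/3$-H\"older bound on the potential. For $d\ge2$, the exponent $q_A$ must tend to $2$ as $A\to\infty$. We do not know whether this last restriction is needed when $b_0$ is independent of $v$. As in \cite{JKY}, uniqueness is conditional; our Sobolev orders and our uniqueness class differ from the ones used there.

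\subsection{Our approach}
1. A large drift cannot be treated by the Duhamel series. Nor can a distributional force $F(x)$ be absorbed in the diffusion matrix. We prove a div--curl estimate on the kinetic group, in the spirit of \cite{CLMS}, and combine it with a kinetic form of Kaplan's hidden coercivity \cite{Kap}. Each term of the estimate has one factor that is free of the half derivative along $Y$. This is what allows $A$ to be large.

2. The upper Gaussian bound uses Davies' weights \cite{Dav} and Moser iteration by comparison, as in \cite{PP}. For the lower bound we use the logarithmic estimate of Nash and Moser and pass to a limit whose positivity set does not depend on $v$, an idea from \cite{GIMV}. Since the velocity is arbitrary, a density argument then shows that this set has full measure.

3. The embedding $L^\infty_tB^{-1/3}_{\infty,\infty}\subset\B$ comes from velocity averaging \cite{GLPS}. Its non-degenerate analogue $B^{-1}_{\infty,\infty}\subset\mathrm{BMO}^{-1}$ is false.

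\subsection{Literature on kinetic equations and divergence-free drifts}
The closest work is \cite{JKY}. Ren and Zhang \cite{RZ} obtained heat kernel bounds for kinetic drifts of Kato type. Chen, Hao and Zhang \cite{CHZ} treated distributional drifts with bounded velocity divergence under a strictly subcritical condition. Chen and Ren \cite{CR} proved well-posedness of the PDE for divergence-free drifts in a supercritical range of mixed Lebesgue spaces. None of these hypotheses covers Example 2.

For non-degenerate equations, divergence-free drifts of order $-1$ were studied by Osada \cite{Osa}, by Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ}, and by Qian and Xi \cite{QX}. Kinzebulatov and Vafadar \cite{KV} combined such drifts with form-bounded ones, and \eqref{H} is a kinetic counterpart of their hypothesis. Our definition of $\B$ is modelled on that of Koch and Tataru \cite{KT}. Our uniqueness class is related to the energy solutions of \cite{GP}.

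\subsection*{Notations}
Points of $\R^{1+2d}$ are written $\zeta=(t,x,v)$ and $\xi=(s,y,w)$, and $z=(x,v)$. The norm $\|\cdot\|_p$ is that of $L^p(\R^{1+2d})$, and $p'$ is the conjugate exponent. The Fourier transform of $u$ in $(t,x)$ is $\hat u(\tau,k,v)$, and $\sigma=\tau+v\cdot k$. Thus $Y$ acts as multiplication by $i\sigma$.

\section{Kinetic geometry and function spaces}\label{sec:geom}

\subsection{The kinetic group}
We use the setting of \cite[Section 2 and Appendix A]{JKY}, which applies to $d=1$ as well. Put
\[
\zeta\circ\xi=(t+s,x+y+sv,v+w),\qquad \delta_r\zeta=(r^2t,r^3x,rv),\qquad Q=4d+2.
\]
Lebesgue measure is bi-invariant. The fields $\nabla_v,Y,\nabla_x$ are left invariant, of degrees $1,2,3$. With $\|\xi\|=\max(|s|^{1/2},|y|^{1/3},|w|)$, the function $d_*(\zeta,\xi)=\|\zeta^{-1}\circ\xi\|+\|\xi^{-1}\circ\zeta\|$ is a left-invariant metric. We write $B_r(\zeta)$ for its balls, $B_r=B_r(0)$, and $\sM$ for its maximal operator.

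Set $f^{\zeta,r}(\xi)=f(\zeta\circ\delta_r\xi)$. If $L_bu=f$, then $L_{rb^{\zeta,r}}u^{\zeta,r}=r^2f^{\zeta,r}$. \emph{Rescaling} always means this operation with $0<r\le1$.

\subsection{The drift classes}
For $q\ge1$ let
\[
\|g\|_{\M^q}=\sup_{\zeta,\ r\le1}r\Big(\fint_{B_r(\zeta)}|g|^q\Big)^{1/q}.
\]
In \cite{JKY} the supremum is over all $r>0$, so the class used there is contained in $\M^q$. For a distribution $b$ and a smooth function $h$ put
\[
[b]_r(\zeta)=\sup\big\{|\langle b^{\zeta,r},\phi\rangle|:\phi\in C_c^\infty(B_1),\ \|\phi\|_{C^{d+2}}\le1\big\},\qquad
|h|_r(\zeta)=\|h^{\zeta,r}\|_{C^{d+2}(B_1)}.
\]

\begin{definition}
A scalar or vector distribution $b$ belongs to $\B$ if
\[
\|b\|_{\B}=\sup_{\zeta,\ r\le1}r[b]_r(\zeta)+\sup_{\zeta,\ R\le1}\Big(\int_0^R\fint_{B_R(\zeta)}[b]_r^2\;r\,dr\Big)^{1/2}<\infty.
\]
\end{definition}

Rescaling the drift increases neither of these norms. Also
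\begin{equation}\label{mult}
\|hb\|_{\B}\le C\sup_\zeta|h|_1(\zeta)\,\|b\|_{\B}.
\end{equation}
Fix an even $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$. The functions $r^{-Q}\phi(\delta_{1/r}(\zeta^{-1}\circ\cdot))$ integrate to $1$ in $\zeta$. Inserting this partition of unity, we get
\begin{equation}\label{pair}
|\langle b,h\rangle|\le C\int[b]_r\,|h|_r\,d\zeta,\qquad h\in C_c^\infty.
\end{equation}

\begin{proposition}\label{prop:examples}
For functions $g,h$ on $\R^{1+2d}$ and distributions $F=F(t,x)$,
\[
\|g\|_{\B}\le C\|g\|_{\M^1},\qquad \|\nabla_vh\|_{\B}\le C\|h\|_\infty,\qquad
\|F\|_{\B}\le C\|F\|_{L^\infty_tB^{-1/3}_{\infty,\infty}}.
\]
\end{proposition}

The proof is in Appendix \ref{app:examples}.

\subsection{Kinetic Bessel-potential spaces}
Let $\A=1+\K$ and $1<p<\infty$. Put $\W_\K^{\gamma,p}=\A^{-\gamma/2}L^p$ and $\W_{\K^*}^{\gamma,p}=(\A^*)^{-\gamma/2}L^p$. We denote the norm of the \emph{second} space by $\|\cdot\|_{\gamma,p}$; its dual is $\W_\K^{-\gamma,p'}$. In all these spaces $C_c^\infty$ is dense, left translations are strongly continuous isometries, and dilations are bounded. Define
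\[
\cN(u)^2=\|u\|_2^2+\|\nabla_vu\|_2^2+\||k|^{1/3}\hat u\|_2^2,\qquad
\|u\|_\cH^2=\cN(u)^2+\||\sigma|^{1/2}\hat u\|_2^2,
\]
and let $\cH$ consist of the functions with finite norm. Truncation and mollification of $\hat u$ show that Schwartz functions, hence also $C_c^\infty$, are dense in $\cH$.

Let $\mathcal P$ be the space of affine functions of $v$ alone. Following Dorronsoro \cite{Dor}, we use
\[
\Omega_ru(\zeta)=\inf_{\ell\in\mathcal P}\fint_{B_r(\zeta)}|u-\ell|,\qquad
\Omega^x_ru(\zeta)=\inf_{h\in C^\infty}\fint_{B_r(\zeta)}\big(|u-h|+r^3|\nabla_xh|\big).
\]
Put $Su=(\int_0^3(\Omega_ru)^2r^{-3}dr)^{1/2}$, and define $S^xu$ likewise. Then $S^xu\le Su$.

\begin{lemma}\label{lem:spaces}
Let $1<p<\infty$, and let $\W$ denote either $\W_\K$ or $\W_{\K^*}$.
\begin{enumerate}
\item $\W^{1,2}=\cH$, with equivalent norms.
\item $\|u\|_p+\|\nabla_vu\|_p+\|Su\|_p\le C\|u\|_{\W^{1,p}}$, and $\|S^xu\|_2\le C\cN(u)$.
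\item If $h$ is smooth and $h,\nabla_vh,\Delta_vh,Yh$ are bounded by $1$, then multiplication by $h$ has norm at most $C$ on $\W^{\pm1,p}$.
\item If $p<q\le2$, then $\|gu\|_p\le C\|g\|_{\M^q}\|u\|_{\W^{1,p}}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:spaces}. By (i) and \cite[Proposition 2.3]{JKY}, $\cH\subset L^{2Q/(Q-2)}$. Moreover $\cH\subset H^{1/3}_{\rm loc}$, so $\cH$ embeds compactly in $L^2_{\rm loc}$.

\section{Main results}

\subsection{Hypothesis and smallness condition}
Fix $A\ge0$. Proposition \ref{prop:inv} provides $p_A\in(2,\infty]$, depending only on $d$ and $A$, with $p_A\to p_0=\infty$ as $A\to0$. Put $q_A=p_A'$. Given $q>q_A$, fix $p$ such that
\begin{equation}\label{exp}
2<p<p_A,\qquad p'<q.
\end{equation}
Theorems \ref{thm:pde} and \ref{thm:sde} hold under \eqref{H} with a sufficiently small $\eps=\eps(d,A,p,q)>0$. By H\"older's inequality we may assume $q\le2$. The product $b_0\cdot\nabla_vu$ is defined by continuity from test functions, using Proposition \ref{prop:divcurl}. The forward operator is defined by duality.

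\subsection{Regularization of the drift}
We call $b_0$ \emph{regular} if it is smooth, $\divv b_0=0$ and $|b_0(\zeta)|\le C(1+|\zeta|)$.

\begin{definition}
A sequence $b_n=b_{0,n}+b_{\mathrm s,n}+b_{\mathrm b,n}$ is an \emph{admissible regularization} of $b$ if
\begin{enumerate}
\item $b_{0,n}$ is regular, $\|b_{0,n}\|_{\B}\le A$, and $\varphi b_{0,n}\to\varphi b_0$ in $\cH^*$ for all $\varphi\in C_c^\infty$;
\item $b_{\mathrm s,n},b_{\mathrm b,n}\in C_c^\infty$, $\|b_{\mathrm s,n}\|_{\M^q}\le\eps$, $\|b_{\mathrm b,n}\|_\infty\le\|\bb\|_\infty$, and $b_{\mathrm s,n}+b_{\mathrm b,n}\to\bs+\bb$ in $L^1_{\rm loc}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:reg}
Admissible regularizations exist.
\end{proposition}

\begin{proof}
Apply the left convolution $J_nf(\zeta)=\int\phi(\xi)f(\delta_{1/n}\xi\circ\zeta)\,d\xi$ to $b_0$, $\mathbf1_{B_n}\bs$ and $\mathbf1_{B_n}\bb$. Since $J_n$ averages left translations, it commutes with $\divv$ and increases none of the norms. Convergence in (ii) is standard. Convergence in (i) holds because multiplication by $b_0$ is bounded from $\cH$ to $\cH^*$ by \eqref{prod}, and left translations are strongly continuous on both spaces.

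To check the growth, write $J_nb_0(\zeta)=\langle b_0,h\rangle$ with $h(\xi)=n^Q\phi(\delta_n(\xi\circ\zeta^{-1}))$. Let $r=(1+|t|+|v|)^{-1}$. The linear map
\[
\xi\mapsto\zeta\circ\delta_r\xi\circ\zeta^{-1}=(r^2s,\ r^3y+r^2sv-rtw,\ rw)
\]
is bounded uniformly in $\zeta$. Hence $\int|h|_r\le C_n$, and \eqref{pair} gives $|J_nb_0(\zeta)|\le C_nA/r$.
\end{proof}

For a force $F(t,x)$, ordinary mollification in $(t,x)$ also averages left translations. It gives bounded smooth forces, and is therefore admissible too.

\subsection{Forward and backward Kolmogorov equations}
A \emph{solution of the Cauchy problem from time $s$} is a weakly continuous curve $(\eta_t)_{t\ge s}$ of finite signed measures on $\R^{2d}$ with two properties. First, $\chi\eta\in\W_\K^{1,p'}$ for every $\chi=\chi(t)\in C_c^\infty((s,\infty))$. Second, $\langle\eta,L_b\varphi\rangle=0$ for every test function $\varphi$ supported in $\{t>s\}$.

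\begin{theorem}[PDE theory]\label{thm:pde}
Assume \eqref{H} and \eqref{exp}, and let $\lambda\ge\max(1,\eps^{-2}\|\bb\|_\infty^2)$.
\begin{enumerate}
\item The following operators are isomorphisms:
\[
\lambda+\K-\divv(b\,\cdot):\W_\K^{1,p'}\to\W_\K^{-1,p'},\qquad
\lambda+L_b:\W_{\K^*}^{1,p}\to\W_{\K^*}^{-1,p}.
\]
\item Along every admissible regularization, their inverses converge strongly.
\item For every $(s,z)$, the Cauchy problem has exactly one solution with $\eta_s=\delta_{\{z\}}$.
\end{enumerate}
\end{theorem}

\subsection{Weak solutions of the kinetic SDE}
Let $Z$ be the canonical process on $C([s,\infty);\R^{2d})$, with filtration $(\mathcal F_t)$.

\begin{definition}\label{def:mp}
A law $\PP$ \emph{solves the martingale problem} from $(s,z)$ if $Z_s=z$ a.s.\ and, for some admissible regularization and every $\varphi\in C_c^\infty$, the processes
\[
\varphi(t,Z_t)+\int_s^tL_{b_n}\varphi(r,Z_r)\,dr
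\]
converge in $L^1(\PP)$, for each $t$, to a martingale. It is in the \emph{Krylov class} if for all $s\le s'<s''<T$ there is $C$ such that
\begin{equation}\label{kr}
\E\,\Big|\E\Big[\int f(t,Z_t)\,dt\,\Big|\,\mathcal F_{s'}\Big]\Big|\le C\|f\|_{-1,p},\qquad f\in C_c^\infty((s'',T)\times\R^{2d}).
\end{equation}
\end{definition}

\begin{theorem}[Weak SDE theory]\label{thm:sde}
Assume \eqref{H} and \eqref{exp}. For every $(s,z)$ the following hold.
\begin{enumerate}
\item Along every admissible regularization, the laws $\PP^n_{s,z}$ of the solutions of \eqref{sde} converge weakly to the same law $\PP_{s,z}$. Under this law there is a Brownian motion $W$ such that
\begin{equation}\label{limit}
X_t=x+\int_s^tV_r\,dr,\qquad V_t=v-\lim_n\int_s^tb_n(r,Z_r)\,dr+\sqrt2\,(W_t-W_s).
\end{equation}
The limit is in probability, locally uniformly in $t$.
\item $\PP_{s,z}$ is the only solution of the martingale problem in the Krylov class. Its marginals form the solution in Theorem \ref{thm:pde}(iii).
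\item The family $(\PP_{s,z})$ is strong Markov. The operators $P^{s,t}f(z)=\E_{s,z}f(Z_t)$ form a strongly continuous Feller propagator. For $s<t$ they map bounded Borel functions to functions that are H\"older continuous with respect to $d_*$.
\item If $b_0\in\M^1$, then $\E_{s,z}\int_s^T|b(t,Z_t)|\,dt<\infty$ for all $T$. In this case $\PP_{s,z}$ is a weak solution of \eqref{sde} in the usual sense, and it is the only one in the Krylov class.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gaussian bounds]\label{thm:gauss}
Let $b\in\B$ and $\divv b=0$; for instance, let $b=F(t,x)$ be any element of $L^\infty_tB^{-1/3}_{\infty,\infty}$. Then Theorems \ref{thm:pde} and \ref{thm:sde} apply. The process has a continuous transition density $\Gamma$, and for $0<t-s\le T$,
\begin{equation}\label{gauss}
\frac{e^{-C\mathcal E}}{C(t-s)^{2d}}\le\Gamma(s,x,v;t,y,w)\le\frac{Ce^{-\mathcal E/C}}{(t-s)^{2d}},\qquad
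\mathcal E=\frac{|w-v|^2}{t-s}+\frac{|y-x-(t-s)v|^2}{(t-s)^3}.
\end{equation}
Here $C$ depends only on $d$, $T$ and $\|b\|_{\B}$.
\end{theorem}

\section{Counterexamples and sharpness}\label{sec:counter}

The first example is of Peano type; compare \cite{Cha}.

\begin{proposition}
For every $\alpha>1/3$ there is $F\in L^\infty_tB^{-\alpha}_{\infty,\infty}\cap L^1_tL^\infty_x$ for which \eqref{sde}, started at the origin, has two solutions in the Krylov class with different laws.
\end{proposition}

\begin{proof}
We may assume $\alpha<1$. Let $\gamma=2/(1+\alpha)\in(1,3/2)$. Take an odd $h\in C_c^\infty(\R)$ equal to $\gamma(\gamma-1)$ on $[1/2,3/2]$, and put
\[
F(t,x)=-\mathbf1_{(0,1)}(t)\,t^{\gamma-2}h(x_1/t^\gamma)e_1.
\]
The average of $|F(t,\cdot)|$ over a Euclidean ball of radius $\rho$ is at most $Ct^{\gamma-2}\min(1,t^\gamma/\rho)\le C\rho^{-\alpha}$. This gives the Besov bound.

Both processes $X^1_t=\pm t^\gamma+\sqrt2\int_0^tW^1_r\,dr$ solve the first component of the equation as long as $t<1$ and $\sqrt2\,|\int_0^tW^1_r\,dr|<t^\gamma/2$. This lasts until a positive stopping time, because $\gamma<3/2$. They then extend uniquely, since $F$ is Lipschitz in $x$ away from $t=0$. Their laws are mutually singular. They satisfy \eqref{kr} because the force is bounded after any positive time.
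\end{proof}

\begin{proposition}
Let $b=\nabla U(x)$ be smooth and bounded. If \eqref{gauss} holds for $T=1$ with constant $C_0$, then $|U(x)-U(y)|\le C(d,C_0)|x-y|^{2/3}$ whenever $|x-y|\le1$.
\end{proposition}

Conversely, this H\"older bound controls $\|\nabla U\|_{B^{-1/3}_{\infty,\infty}}$, and hence $C_0$.

\begin{proof}
Start from $(x,0)$. It\^o's formula gives
\[
U(X_t)-U(x)=-\tfrac12|V_t|^2+td+\sqrt2\int_0^tV_r\cdot dW_r,
\]
so the upper bound yields $\E|U(X_t)-U(x)|\le Ct$. By the lower bound, the average of $|U-U(x)|$ over the ball of radius $2t^{3/2}$ about $x$ is at most $Ct$. Apply this at $x$ and at $y$, with $t^{3/2}=|x-y|$.
\end{proof}

The last example combines a singular solution of Meyers' type \cite{Mey} with periodic homogenization.

\begin{proposition}
Let $d\ge2$ and $1<q<2$. There are $A<\infty$ and an admissible regularization of $b=0$, with $\|b_{\mathrm s,n}\|_{\M^q}\to0$, whose laws do not converge to that of the free process. Thus Theorem \ref{thm:sde}(i) fails for this pair $(A,q)$, however small $\eps$ is.
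\end{proposition}

\begin{proof}
All fields will depend on, and act in, the variables $(v_1,v_2)=(r\cos\theta,r\sin\theta)$. For a bounded $\mathbb Z^2$-periodic function $h$, let $\Phi$ be the weak solution of
\begin{equation}\label{cell}
\Delta\Phi-\partial_1(h\,\partial_2\Phi)+\partial_2(h\,\partial_1\Phi)=0
\end{equation}
with $\Phi-v_1$ periodic and of mean zero. On the torus, $\|\nabla\Phi\|_{L^2}\le1+\|h\|_{L^2}$.

Fix $0<\alpha<1-2/q'$ and $\Lambda=12/\alpha$. Take $h=\Lambda\sin(2\theta)\mathbf1_{\{r<\delta\}}$ on $[-\frac12,\frac12]^2$, where $\delta<1/4$. By symmetry, $\Phi=0$ on $\{v_1=0\}$ and $\Phi=1/2$ on $\{v_1=1/2\}$. By De Giorgi--Moser theory, $\Phi$ is continuous and positive between these lines. In the sector $r<\delta$, $|\theta|<\pi/8$, the operator is $\Delta+2\Lambda\cos(2\theta)r^{-1}\partial_r$, and $r^\alpha\cos4\theta$ is an $H^1$ subsolution. Hence $\Phi\ge cr^\alpha\cos4\theta$ there. Morrey's embedding shows that $\nabla\Phi\notin L^{q'}$.

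When $h$ is mollified, the solutions converge in $H^1$. We thus obtain smooth $h_n$ with $|h_n|\le\Lambda$, $\|h_n\|_{L^2}\le1/n$ and $\|\nabla\Phi_n\|_{L^{q'}}>n$. Choose smooth periodic $g_n$ with $\|g_n\|_{L^q}\le1/n$ and $\int g_n\cdot\nabla\Phi_n=1$. For a large integer $j=j_n$ put
\[
b_{0,n}=(-\partial_2,\partial_1)[h_n(jv)],\qquad b_{\mathrm s,n}=g_n(jv).
\]
Then $\|b_{0,n}\|_{\B}\le C\Lambda$, $\|\varphi b_{0,n}\|_{\cH^*}\le C_\varphi/n$ and $\|b_{\mathrm s,n}\|_{\M^q}\le C/n$. For the process started at the origin, It\^o's formula for $j^{-1}\Phi_n(jV)$ gives
\[
V^1_1=-\int_0^1(g_n\cdot\nabla\Phi_n)(jV_t)\,dt+\sqrt2\int_0^1\nabla\Phi_n(jV_t)\cdot dW_t+O_n(1/j).
\]
For smooth periodic $f$, the integral $\int_0^1f(jV_t)\,dt$ tends in $L^2$ to $\int f$ as $j\to\infty$. Indeed, let $\Psi$ be a periodic solution of \eqref{cell} with right side $f-\int f$, and apply It\^o's formula to $j^{-2}\Psi(jV)$. So for large $j_n$ the variables $V^1_1$ are bounded in $L^2$ and their means tend to $-1$. They cannot converge in law to a centered Gaussian. Finally, cut off $b_{\mathrm s,n}$ so far away that the law on $[0,1]$ changes by at most $1/n$ in total variation.
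\end{proof}

\section{Main div--curl estimate}

\begin{proposition}\label{prop:divcurl}
Let $\|b\|_{\B}\le A$, $1<p<\infty$ and $u,\varphi\in C_c^\infty$. Each $\W$ below may be $\W_\K$ or $\W_{\K^*}$. Then
\begin{equation}\label{prod}
|\langle b,u\varphi\rangle|\le C_pA\|u\|_{\W^{1,p}}\|\varphi\|_{\W^{1,p'}}.
\end{equation}
If $\divv b=0$, the form $\fb(u,\varphi)=\langle b,\varphi\nabla_vu\rangle$ is antisymmetric, and
\begin{align}
|\fb(u,\varphi)|&\le C_pA\|u\|_{\W^{1,p}}\|\varphi\|_{\W^{1,p'}},\label{dcp}\\
|\fb(u,\varphi)|&\le CA\big(\cN(u)\|\varphi\|_\cH+\|u\|_\cH\,\cN(\varphi)\big).\label{dc2}
\end{align}
\end{proposition}

\begin{proof}
Write $u*\psi_r(\zeta)=\langle u^{\zeta,r},\psi\rangle$, $u_r=u*\phi_r$ and $\dot u_r=r\partial_ru_r$. For fixed $\psi\in C_c^\infty(B_1)$, differentiation of the kernel gives $|u*\psi_r|_r(\zeta)\le C\fint_{B_{2r}(\zeta)}|u|$. The function $\dot u_r$ has the form $u*\psi_r$, and it vanishes for $u\in\mathcal P$ because $\phi$ is even. The group law gives
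\[
\nabla_vu_r=(\nabla_vu)_r-r^{-1}u*(s\nabla_y\phi)_r,\qquad
h*(s\nabla_y\phi)_r=-r^3(\nabla_xh)*(s\phi)_r.
\]
Consequently,
\begin{equation}\label{pieces}
|\dot u_r|_r\le C\Omega_{2r}u,\qquad
|\nabla_vu_r|_r(\zeta)\le C\fint_{B_{2r}(\zeta)}|\nabla_vu|+\frac Cr\,\Omega^x_{2r}u(\zeta).
\end{equation}

We use the tent space inequality of \cite[Theorem 1]{CMS}; see \cite{Ame} for doubling spaces. It states that if $a,G\ge0$ and $\int_0^R\fint_{B_R(\zeta)}a(r,\cdot)^2\frac{dr}r\le A^2$ for all balls, then
\[
\iint aG\,d\zeta\frac{dr}r\le CA\int\Big(\int_0^\infty\fint_{B_r(\zeta)}G(r,\cdot)^2\frac{dr}r\Big)^{1/2}d\zeta.
\]
Take $a=r[b]_r\mathbf1_{\{r<1\}}$; balls with $R>1$ are handled by covering. For $\xi\in B_r(\zeta)$ we have $\Omega_{2r}\varphi(\xi)\le C\Omega_{3r}\varphi(\zeta)$ and $\fint_{B_{2r}(\xi)}|f|\le C\sM f(\zeta)$. Therefore
\begin{equation}\label{tent}
\int_0^1\!\!\int[b]_r\,\Omega_{2r}\varphi\,\Big(\fint_{B_{2r}(\zeta)}|f|\Big)d\zeta\frac{dr}r\le CA\int S\varphi\;\sM f.
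\end{equation}
Now write $u\varphi=u_1\varphi_1-\int_0^1(u_r\dot\varphi_r+\varphi_r\dot u_r)\frac{dr}r$. By \eqref{pair}, \eqref{pieces} and \eqref{tent},
\[
|\langle b,u\varphi\rangle|\le CA\int\big(\sM u\,\sM\varphi+\sM u\,S\varphi+\sM\varphi\,Su\big).
\]
Lemma \ref{lem:spaces}(ii) and the maximal theorem give \eqref{prod}.

If $\divv b=0$, then $\fb(u,\varphi)+\fb(\varphi,u)=\langle b,\nabla_v(u\varphi)\rangle=0$. So we can keep the gradient away from the dotted factors:
\[
\fb(u,\varphi)=\fb(u_1,\varphi_1)-\int_0^1\big(\fb(u_r,\dot\varphi_r)-\fb(\varphi_r,\dot u_r)\big)\frac{dr}r.
\]
Apply \eqref{pair} and \eqref{pieces} again. The averages of the gradients are handled by \eqref{tent}. The terms with $\Omega^x$ are handled by $r[b]_r\le A$ and the Cauchy--Schwarz inequality in $r$. We obtain
\[
|\fb(u,\varphi)|\le CA\int\Big(\sM u\,\sM\varphi+(\sM\nabla_vu+S^xu)S\varphi+(\sM\nabla_v\varphi+S^x\varphi)Su\Big).
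\]
Both \eqref{dcp} and \eqref{dc2} now follow from Lemma \ref{lem:spaces}.
\end{proof}

\begin{remark}\label{rem:conv}
Let $f_n$ be bounded in $\B$ and supported in a fixed compact set. By \eqref{prod}, it is bounded in $\W^{-1,p}$ for every $p\in(1,\infty)$. By H\"older's inequality, convergence of $f_n$ in $\cH^*$ or in $L^1$ implies convergence in all these spaces.
\end{remark}

\section{Proof of Theorem \ref{thm:pde}(i) and (ii)}

\begin{proposition}\label{prop:inv}
There is $p_A\in(2,\infty]$, with $p_A\to p_0=\infty$ as $A\to0$, such that the following holds. If $\divv b_0=0$, $\|b_0\|_{\B}\le A$ and $2\le p<p_A$, then $1+L_{b_0}:\W_{\K^*}^{1,p}\to\W_{\K^*}^{-1,p}$ is invertible. The inverse has norm at most $C(d,A,p)$ and is consistent with the inverse for $p=2$.
\end{proposition}

\begin{proof}
\emph{Step 1: The case $p=2$.} Let $u\in\cH$ and $f=(1+L_{b_0})u$. Testing with $u$ gives
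\[
\|u\|_2^2+\|\nabla_vu\|_2^2\le\|f\|_{\cH^*}\|u\|_\cH.
\]
On the real line, Poincar\'e's inequality on $(-2\ell,2\ell)$ gives $\int|h|^2\le C\ell^2\int|h'|^2+C\ell^{-1}\int|a||h(a)|^2da$. Apply this to $\hat u(\tau,k,\cdot)$ in the velocity coordinate $a=\sigma/|k|$, with $\ell=\Lambda|k|^{-1/3}$ and $\Lambda\ge1$. It follows that
\begin{equation}\label{small}
\cN(u)^2\le C\Lambda^2\|f\|_{\cH^*}\|u\|_\cH+C\Lambda^{-1}\|u\|_\cH^2.
\end{equation}
Next define a real function $\varphi$ by
\[
\hat\varphi=-im\hat u,\qquad m=\sigma\big(\sigma^2+(1+|k|^{2/3})^2\big)^{-1/2}.
\]
Since $|m|\le1$ and $|\nabla_vm|\le|k|^{1/3}$, we have $\cN(\varphi)\le C\cN(u)$ and $\|\varphi\|_\cH\le C\|u\|_\cH$. Since $\sigma m\ge|\sigma|-1-|k|^{2/3}$,
\[
-\langle Yu,\varphi\rangle=\int\sigma m|\hat u|^2\ge\|u\|_\cH^2-2\cN(u)^2.
\]
Testing the equation with $\varphi$ and using \eqref{dc2}, we get
\[
\|u\|_\cH\le C\|f\|_{\cH^*}+C(1+A)\cN(u).
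\]
Take $\Lambda$ in \eqref{small} to be a large multiple of $(1+A)^2$. Then $\|u\|_\cH\le C(1+A)^6\|f\|_{\cH^*}$. The adjoint satisfies the same estimate, so the operator is invertible.

\emph{Step 2: The case $p>2$.} Put $T=(\A^*)^{-1/2}(1+L_{b_0})(\A^*)^{-1/2}$. By \eqref{dcp}, $\|T-I\|_{p\to p}\le C_pA$ for $1<p<\infty$. By Step 1, for a small $c=c(d,A)$ the operators $I-cT^*T$ and $I-cTT^*$ have $L^2$ norm at most $1-c'(d,A)$. They are also bounded on $L^4$. By the Riesz--Thorin theorem they are strict contractions on $L^p$ for $p$ in an interval $[2,p_A)$ depending only on $d$ and $A$. Hence $T$ is invertible there, with $T^{-1}=c\sum_j(I-cT^*T)^jT^*$. For any prescribed bounded interval of exponents $p\ge2$, the Neumann series of $I-T$ converges once $A$ is small enough. So we can take $p_A\to p_0=\infty$.
\end{proof}

Rescale by $r=\lambda^{-1/2}$. From now on we may assume that $\lambda=1$ and
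\begin{equation}\label{norm}
b=b_0+g,\qquad \|g\|_{\M^q}\le2\eps,
\end{equation}
and likewise $b_n=b_{0,n}+g_n$. Since $p'<q$, Lemma \ref{lem:spaces}(iv) and duality give
\begin{equation}\label{fp}
\|gh\|_{-1,p}\le C\|g\|_{\M^q}\|h\|_p.
\end{equation}
Thus $g\cdot\nabla_v$ is a perturbation of norm at most $C\eps$. This proves (i) for the backward operator, and the forward operator is its adjoint.

The operators for $b_n$ and their inverses are uniformly bounded. For $\varphi\in C_c^\infty$, Remark \ref{rem:conv} shows that $b_{0,n}\cdot\nabla_v\varphi$ and $g_n\cdot\nabla_v\varphi$ converge in all the spaces of order $-1$. Also $g_n\varphi\to g\varphi$ in $L^{p'}$, so $\divv(g_n\varphi)$ converges in $\W_\K^{-1,p'}$. Hence both operators converge strongly, and the resolvent identity proves (ii). \qed

\section{Gaussian bounds for regular drifts}\label{sec:gauss}

In this section $b=b_0$ is regular and $\|b_0\|_{\B}\le A$. We use the following classical facts. The SDE generates a global flow that preserves Lebesgue measure. By H\"ormander's theorem \cite{Hor}, it has a continuous transition density $\Gamma$, smooth in each of its two space-time arguments. This density has integral one in each phase-space argument. The automorphism $(t,x,v)\mapsto(-t,-x,v)$ turns the adjoint $\K-b_0\cdot\nabla_v$ into an operator of the same type as $L_{b_0}$. So each estimate below has a time-reversed version.

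Put
\[
\cR^0_\lambda f(s,z)=\E_{s,z}\int_s^\infty e^{-\lambda(t-s)}f(t,Z_t)\,dt,\qquad \cR^0=\cR^0_1.
\]
For bounded smooth $f$, the function $\cR^0f$ is the unique bounded smooth solution of $(1+L_{b_0})u=f$. For $f\in C_c^\infty$ it is also the unique solution in $L^2$. Indeed, an $L^2$ solution of the homogeneous equation is smooth and satisfies
\[
\int u^2\chi^2\le\int u^2\big(|\nabla_v\chi|^2+|\chi Y\chi|+|\chi\,b_0\cdot\nabla_v\chi|\big),\qquad \chi\in C_c^\infty.
\]
For the usual cutoffs $\chi(\zeta/n)$ the right side tends to zero, by the linear growth of $b_0$.

\subsection{Weights}
Let $[\psi]$ be the supremum, over $\zeta$ and over $B_1$, of the absolute values of the derivatives of $\psi^{\zeta,1}$ of orders $1,\dots,d+3$. Note that $[\psi^{\zeta,r}]\le r[\psi]$ for $r\le1$.

\begin{lemma}\label{lem:weight}
Let $2\le p<p_A$. There are $\kappa_0,C>0$, depending on $d,A,p$, such that
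\[
\|e^\psi\cR^0f\|_{1,p}\le C\|e^\psi f\|_{-1,p}
\]
for all $f\in C_c^\infty$ and all smooth $\psi$ with $[\psi]\le\kappa_0$.
\end{lemma}

\begin{proof}
We have
\[
e^\psi L_{b_0}e^{-\psi}-L_{b_0}=2\nabla_v\psi\cdot\nabla_v+Y\psi+\Delta_v\psi-|\nabla_v\psi|^2-b_0\cdot\nabla_v\psi.
\]
By \eqref{mult} and \eqref{prod}, this operator has norm at most $C(1+A)\kappa_0$ from $\W_{\K^*}^{1,p}$ to $\W_{\K^*}^{-1,p}$, and from $\cH$ to $\cH^*$. A Neumann series solves the conjugated equation with right side $e^\psi f$ in both spaces. If $\psi$ is bounded, the solution is $e^\psi\cR^0f$, by uniqueness in $L^2$. In general, apply this to $n\tanh(\psi/n)$ and let $n\to\infty$.
\end{proof}

We take $\psi=\pm\kappa\varrho$ with $\kappa$ small, where
\[
\varrho(\zeta)=(1+t^4+|v|^4+|x|^2)^{1/4},\qquad \omega=e^{-\kappa\varrho}.
\]
Each of $Y$ and $\nabla_v$ lowers the degree of a polynomial by one when $t,v,x$ have weights $1,1,2$. So all left-invariant derivatives of $\varrho$ of positive order are bounded, and $[\varrho]<\infty$. For the weight $\omega$, the lemma extends by truncation to bounded smooth $f$.

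\subsection{The upper bound}
Take $p=2$. Let $u\ge0$ be continuous, with $u(s,\cdot)=P^{s,t}u(t,\cdot)$ for $0\le s\le t\le1/2$. We claim that if $[\psi]\le\kappa_0$, then
\begin{equation}\label{moser}
\sup_z(e^\psi u)(0,z)\le C\|e^\psi u\|_{L^2(0<t<1/2)}.
\end{equation}
Put $\theta=Q/(Q-2)$, $a=\theta^j$ and $t_j=(1+2^{-j})/4$. Let $\chi(t)$ decrease from $1$ to $0$ on $[t_{j+1},t_j]$, with $|\chi'|\le C2^j$. Jensen's inequality gives $u^a(s,\cdot)\le P^{s,t}u^a(t,\cdot)$. Integrating this against $-\partial_t(e^{-a^2(t-s)}\chi)\,dt$ gives
\[
\chi u^a\le\cR^0_{a^2}\big((a^2\chi-\chi')u^a\mathbf1_{\{t>0\}}\big)\quad\text{on }\{t>0\}.
\]
Rescale by $1/a$. Then use Lemma \ref{lem:weight} with the weight $a\psi$, and the embedding $\cH\subset L^{2\theta}$. This yields
\[
\|(e^\psi u)^a\|_{L^{2\theta}(0<t<t_{j+1})}\le C^{j+1}\|(e^\psi u)^a\|_{L^2(0<t<t_j)}.
\]
Iteration in $j$ proves \eqref{moser}.

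Let $T\ge1$, and let $f\ge0$ be a test function supported in $\{T-1/2<t<T\}$. Applying \eqref{moser} to $e^{-t}\cR^0f$ gives $\cR^0f(0)\le C\|\omega f\|_2$. By duality, $\|\omega^{-1}\Gamma(0;\cdot)\|_{L^2(T-1/2<t<T)}\le Ce^T$. The time-reversed form of \eqref{moser} now gives
\begin{equation}\label{expo}
\Gamma(0;T,y,w)\le Ce^{T-\kappa\varrho(T,y,w)},\qquad T\ge1.
\end{equation}

Consider \eqref{gauss} with $t-s\le1$. Rescaling about the initial point by $r=((t-s)/T)^{1/2}$ makes the time difference equal to $T$ and preserves $\mathcal E$. Choose $K\ge2$ with $\kappa(K/2)^{1/4}\ge2$. If $\mathcal E\le K$, take $T=1$. Otherwise take $T=\mathcal E/K$. The rescaled endpoint then has $|w|^2\ge KT^2/2$ or $|y|^2\ge KT^4/2$, so $\kappa\varrho\ge2T$. In both cases \eqref{expo} gives $\Gamma\le C(t-s)^{-2d}T^{2d}e^{-T}$. This is the upper bound.

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
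For every $R$ there is $c(d,A,R)>0$ such that $\Gamma(0,z;1,z')\ge c$ for $|z|,|z'|\le R$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_n(0,z_n;1,z_n')\to0$ for a sequence of such drifts and points. Put $u_n=\Gamma_n(\cdot\,;1,z_n')$ and $I=(1/4,1/2)$. For $\chi\in C_c^\infty((0,1))$ we have $\chi u_n=\cR^0((\chi-\chi')u_n)$. By the upper bound, this is bounded in $\cH$ and has uniformly Gaussian tails. Along a subsequence, $u_n\to u$ in $L^1(I\times\R^{2d})$, and $u_n(t)\to u(t)$ in $L^1$ for a.e.\ $t\in I$. For such $t$, $\int u(t)=1$.

\emph{Step 1: The set $\{u>0\}$ does not depend on $v$.} The function $h=\log(1+u_n/\delta)$ satisfies $L_{b_{0,n}}h=|\nabla_vh|^2$. By It\^o's formula,
\[
\E^n_{0,z}\int_0^{1/2}|\nabla_vh|^2(t,Z_t)\,dt\le\log(1+C/\delta).
\]
Fix $R_1$. For large $R_2$, the upper bound and $\int\Gamma_n\,dz=1$ imply that $\int_{|z|<R_2}\Gamma_n(0,z;t,z')\,dz\ge1/2$ for $t\in I$ and $|z'|<R_1$. Integrate the last display over $|z|<R_2$ and let $n\to\infty$. This gives
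\[
\int_I\int_{|z|<R_1}|\nabla_v\log(1+u/\delta)|^2\le C\log(1+C/\delta).
\]
As $\delta\to0$, the functions $\log(1+u/\delta)/\log(1/\delta)$ converge boundedly to $\mathbf1_{\{u>0\}}$. Their velocity gradients tend to zero in $L^2_{\rm loc}$. So, for $t$ in a set $I'$ of full measure, $\{u(t)>0\}=U_t\times\R^d$ up to a null set, with $|U_t|>0$. We also require $u_n(t)\to u(t)$ in $L^1$ for $t\in I'$.

\emph{Step 2: $U_s$ has full measure.} Let $s<t$ belong to $I'$, and put $a=t-s$. Take a density point $x_0$ of $U_t$ and any $v_0\in\R^d$. Set
\[
D=\{|x-x_0|<a^{3/2},\ |v-v_0|<a^{1/2}\},\qquad f_n(z)=\int_D\Gamma_n(s,z;t,z')u_n(t,z')\,dz'.
\]
Then $\int f_n\to m:=\int_Du(t)>0$. Since $0\le f_n\le u_n(s)$, the mass of $f_n$ outside $U_s\times\R^d$ tends to zero. Estimating its mass inside by the upper bound, we find
\[
m\le Cm\int_{U_s}a^{-3d/2}\exp\big(-c|x-(x_0-av_0)|^2/a^3\big)\,dx.
\]
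The point $x_0-av_0$ is arbitrary. Thus the convolution of $\mathbf1_{U_s}$ with a Gaussian of width $a^{3/2}$ is bounded below everywhere, uniformly in $a$. Let $t\downarrow s$ within $I'$. Lebesgue's differentiation theorem shows that $U_s$ has full measure. Hence $u>0$ a.e.

\emph{Step 3: The contradiction.} The functions $\eta_n=\Gamma_n(0,z_n;\cdot)$ are bounded on $I\times\R^{2d}$, with uniformly Gaussian tails. A subsequence converges weak-$*$ to some $\eta\ge0$ of mass $|I|$. By the Chapman--Kolmogorov identity,
\[
\iint u\eta=\lim_n|I|\,\Gamma_n(0,z_n;1,z_n')=0.
\]
This is impossible, since $u>0$ a.e.
\end{proof}

It remains to chain this estimate. By rescaling, it suffices to bound $\Gamma(0,0;1,z')$. Let $n=\lceil1+|z'|^2\rceil$. Join $0$ to $z'$ by a curve $(\gamma,\dot\gamma)$, where $\gamma$ is a cubic polynomial, so that $|\ddot\gamma|\le C\sqrt n$. At the times $j/n$, surround the curve by boxes of side $n^{-3/2}$ in position and $n^{-1/2}$ in velocity. After rescaling by $n^{-1/2}$, consecutive boxes lie in a fixed bounded set. By Lemma \ref{lem:lower} the density between them is at least $cn^{2d}$. Therefore
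\[
\Gamma(0,0;1,z')\ge(cn^{2d})^n(n^{-2d})^{n-1}\ge c^n.
\]
This proves \eqref{gauss} for regular drifts and $T=1$. The Chapman--Kolmogorov identity extends it to every $T$.

\section{Proofs of Theorems \ref{thm:pde}(iii), \ref{thm:sde} and \ref{thm:gauss}}

We return to \eqref{exp} and \eqref{norm}. Choose $\omega$ so that Lemma \ref{lem:weight} applies at the exponent $p$.

\subsection{Pointwise resolvent estimates}
For a small $\beta=\beta(d,A)\in(0,1)$, fixed below, put
\[
\|f\|_*=\sup_{\zeta,\ r\le1}r^{2-\beta}\|\omega f^{\zeta,r}\|_{-1,p},\qquad
\|h\|_\sharp=\sup_{\zeta,\ r\le1}r^{1-\beta}\|\omega h^{\zeta,r}\|_p.
\]
By \eqref{fp} and H\"older's inequality,
\begin{equation}\label{star}
\|gh\|_*\le C\|g\|_{\M^q}\|h\|_\sharp,\qquad \|f\|_*\le C\|f\|_P\quad\text{for }\max(p,Q)\le P\le\infty.
\end{equation}
The first inequality holds for all $g\in\M^q$. Since $\omega$ is a Schwartz function, \eqref{prod} bounds the term of scale $r$ in $\|f\|_*$ by $Cr^{1-\beta}\|f\|_{\B}$. For $r\ge r_0$ that term is also at most $C_{r_0}\|f\|_{-1,p}$. Hence
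\begin{equation}\label{interp}
\|f\|_*\le C\|f\|_{\B},\qquad \|f\|_*\le Cr_0^{1-\beta}\|f\|_{\B}+C_{r_0}\|f\|_{-1,p}.
\end{equation}

\begin{proposition}\label{prop:point}
Let $b_0$ be regular and $g\in C_c^\infty$, and let $\cR$ be the resolvent at $\lambda=1$ of the process with drift $b_0+g$. For bounded smooth $f$,
\begin{equation}\label{holder}
\|\cR f\|_{C^\beta}+\|\nabla_v\cR f\|_\sharp\le C\|f\|_*,
\end{equation}
where the H\"older norm refers to $d_*$. For $f\in C_c^\infty$,
\begin{gather}
\E_{s,z}\sup_{s\le t\le s+T}\Big|\int_s^tf(r,Z_r)\,dr\Big|^2\le C_T\|f\|_*^2,\label{additive}\\
|\cR f(s,z)|\le C_\delta\|f\|_{-1,p}\quad\text{if $f$ is supported in $\{t>s+\delta\}$}.\label{away}
\end{gather}
The constants do not depend on the smoothness of the drift.
\end{proposition}

\begin{proof}
In Steps 1--3 we take $g=0$ and $u=\cR^0f$.

\emph{Step 1: Short times.} Let $\chi\in C_c^\infty((1,8))$ and $U=\cR^0(e^t\chi f)$. For $1/2<t<1$ we have $U(0)=e^{-t}\E_0U(t,Z_t)$. Average in $t$, and use \eqref{gauss} and Lemmas \ref{lem:weight} and \ref{lem:spaces}(iii). This gives
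\[
\Big|\E_0\int\chi(t)f(t,Z_t)\,dt\Big|=|U(0)|\le C\|\omega U\|_p\le C\|\chi\|_{C^1}\|\omega f\|_{-1,p}.
\]
Now rescale by $2^{-j}r$, $j\ge0$, and sum over a dyadic partition of unity in time. For smooth $\vartheta$ vanishing on $[4,\infty)$ and $r\le1$, we obtain
\begin{equation}\label{short}
\Big|\E_{s,z}\int_s^\infty\vartheta\Big(\frac{t-s}{r^2}\Big)f(t,Z_t)\,dt\Big|\le C\|\vartheta\|_{C^1[0,4]}\,r^\beta\|f\|_*.
\end{equation}

\emph{Step 2: H\"older continuity.} Fix a smooth nonincreasing $\vartheta$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. It\^o's formula for $e^{-(t-s)}\vartheta(t-s)u$ and \eqref{short} give $\|u\|_\infty\le e^{-2}\|u\|_\infty+C\|f\|_*$. So $\|u\|_\infty\le C\|f\|_*$.

For $\delta>0$ let
\[
K_\delta=\sup_{\zeta,\zeta'}\frac{|u(\zeta)-u(\zeta')|}{(d_*(\zeta,\zeta')+\delta)^\beta}<\infty.
\]
Consider $\zeta=(s,z)$ and $\zeta'$ with $r=d_*(\zeta,\zeta')+\delta\le1$. Their times differ by at most $r^2/4$. Put $\vartheta_r(t)=\vartheta((t-s)/r^2)$, and define probability measures $\nu=-\vartheta_r'\Gamma(\zeta;\cdot)$ and $\nu'=-\vartheta_r'\Gamma(\zeta';\cdot)$. It\^o's formula for $\vartheta_ru$ and \eqref{short} give
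\[
\Big|u(\zeta)-\int u\,d\nu\Big|+\Big|u(\zeta')-\int u\,d\nu'\Big|\le Cr^\beta\|f\|_*.
\]
By \eqref{gauss}, a maximal coupling $(\xi,\xi')$ of $\nu$ and $\nu'$ satisfies $\PP(\xi=\xi')\ge c$ and $\E\,d_*(\xi,\xi')+\delta\le C_1r$. Here $c$ and $C_1$ depend only on $d$ and $A$. By H\"older's inequality,
\[
\E|u(\xi)-u(\xi')|\le K_\delta(C_1r)^\beta(1-c)^{1-\beta}\le(1-c/2)K_\delta r^\beta
\]
if $\beta$ is small. This fixes $\beta$. Pairs with $r>1$ are covered by the supremum bound. Hence $K_\delta\le C\|f\|_*$, and we let $\delta\to0$.

\emph{Step 3: The gradient.} The function $U=u^{\zeta,r}-u(\zeta)$ solves the rescaled equation
\[
(1+L_{rb_0^{\zeta,r}})U=U+r^2(f-u)^{\zeta,r}.
\]
Lemma \ref{lem:weight} and Step 2 give $\|\omega\nabla_vU\|_p\le Cr^\beta\|f\|_*$. This proves \eqref{holder} for $g=0$.

\emph{Step 4: The perturbation $g$.} Now $u=\cR f$ is bounded and smooth, and $u=\cR^0(f-g\cdot\nabla_vu)$. The new source is bounded and smooth because $g\in C_c^\infty$. In particular $\|\nabla_vu\|_\sharp<\infty$. By \eqref{star},
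\[
\|u\|_{C^\beta}+\|\nabla_vu\|_\sharp\le C\|f\|_*+C\eps\|\nabla_vu\|_\sharp.
\]
For small $\eps$ this proves \eqref{holder}.

\emph{Step 5: Proof of \eqref{additive}.} Since $q\le p$, we have $\|\nabla_vu\|_{\M^q}\le C\|\nabla_vu\|_\sharp$. Apply \eqref{holder} and \eqref{star} to cutoffs of $|\nabla_vu|^2$. Monotone convergence gives $\cR|\nabla_vu|^2\le C\|f\|_*^2$. It remains to use Doob's inequality in the identity
\[
\int_s^tf\,dr=u(s,z)-u(t,Z_t)+\int_s^tu\,dr+\sqrt2\int_s^t\nabla_vu\cdot dW.
\]

\emph{Step 6: Proof of \eqref{away}.} Let $\gamma=1/(Jp)$, with an integer $J$ such that $\gamma<1/Q$. By Step 4, $\cR f$ is the solution given by Theorem \ref{thm:pde}(i). The kernel of $(\A^*)^{-1/2}$ belongs to $L^{1/(1-\gamma)}$. So, by Young's inequality, $\cR$ maps $L^p$ to $L^{1/(1/p-\gamma)}$. By \eqref{holder} and \eqref{star} it maps $L^{1/\gamma}$ to $L^\infty$. By interpolation it maps $L^{a_j}$ to $L^{a_{j+1}}$, where $1/a_j=1/p-j\gamma$ and $0\le j<J$.

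Choose $s<t_J<\dots<t_0=s+\delta$, and let $\chi_j(t)$ decrease from $1$ to $0$ on $[t_{j+1},t_j]$. Then $\chi_ju=-\cR(\chi_j'u)$. Hence
\[
\|u\|_{L^{a_{j+1}}(t<t_{j+1})}\le C\|u\|_{L^{a_j}(t<t_j)}.
\]
Since $\|u\|_p\le C\|f\|_{-1,p}$ and $a_J=\infty$, the estimate follows.
\end{proof}

\subsection{The proofs completed}
Let $(b_n)$ be an admissible regularization, with resolvents $\cR_n$. By Proposition \ref{prop:examples}, $(b_n)$ is bounded in $\B$.

\smallskip
\emph{Step 1: Tightness.} Take $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1=\varphi(0)$, and put $\varphi_K=\varphi(\delta_{1/K}\,\cdot)$ for $K\ge1$. By \eqref{mult}, \eqref{interp} and \eqref{holder},
\[
|\cR_n\varphi_K-\varphi_K|=|\cR_nL_{b_n}\varphi_K|\le C/K.
\]
Start at the origin, and let $T_K$ be the exit time of $(t,Z_t)$ from $B_K$. The strong Markov property gives
\[
1-C/K\le\cR_n\varphi_K(0)\le1-\E^ne^{-T_K}+C/K.
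\]
Fix $K$ so that $\E^ne^{-T_K}\le1/2$. After rescaling, this applies at every initial point and every scale $r\le1$. Iterating over $j$ successive exits gives
\begin{equation}\label{tail}
\PP^n_{s,z}\big(d_*((s,z),(s+r^2,Z_{s+r^2}))>jKr\big)\le e\,2^{-j}.
\end{equation}
By the Markov property, $\E^n|V_t-V_{t'}|^4\le C|t-t'|^2$ for $|t-t'|\le1$. Kolmogorov's criterion gives tightness, locally uniformly in $(s,z)$.

\smallskip
\emph{Step 2: The limit and its Feller properties.} For $f\in C_c^\infty$ let $u_f=(1+L_b)^{-1}f$. The functions $\cR_nf$ converge to $u_f$ in $L^p$ and are bounded in $C^\beta$, so they converge uniformly. Let $(s_n,z_n)\to(s,z)$, and extend paths by a constant before their initial times. Under any limit point of $\PP^n_{s_n,z_n}$, the process $e^{-t}u_f(t,Z_t)+\int_s^te^{-r}f(r,Z_r)\,dr$ is a bounded martingale. So for every bounded stopping time $s'\ge s$,
\begin{equation}\label{ident}
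\E\Big[\int_{s'}^\infty e^{-t}f(t,Z_t)\,dt\,\Big|\,\mathcal F_{s'}\Big]=e^{-s'}u_f(s',Z_{s'}).
\end{equation}
Concentrating $f$ at one time $t>s'$, we see that \eqref{ident} determines the conditional law of $Z_t$ as a function of $(s',Z_{s'})$. Hence it determines a single law $\PP_{s,z}$, independent of the regularization. The family is strong Markov and weakly continuous in $(s,z)$.

Let $f$ be continuous and vanish at infinity. Then $P^{s,t}f(z)$ is jointly continuous. By \eqref{tail} it tends to zero as $z\to\infty$, uniformly for bounded $s\le t$. This gives the strongly continuous Feller propagator.

The bound $\|u_f\|_{C^\beta}\le C\|f\|_\infty$ is a total variation estimate for occupation measures. So it holds for the limiting resolvent $\cR$ and all bounded Borel $f$. For $h=P^{\cdot,t}f$ and $\chi\in C_c^\infty((-\infty,t))$ we have
\begin{equation}\label{sf}
\chi h=\cR((\chi-\chi')h).
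\end{equation}
This proves Theorem \ref{thm:sde}(iii).

\smallskip
\emph{Step 3: The equation.} Estimate \eqref{away} passes to the limit. Together with \eqref{ident} and Lemma \ref{lem:spaces}(iii), it gives \eqref{kr}. Estimate \eqref{additive} also passes to the limit.

For $\varphi\in C_c^\infty$, the sequence $(\varphi b_n)$ is Cauchy for $\|\cdot\|_*$, by Remark \ref{rem:conv} and \eqref{interp}. Hence $\int_s^t\varphi b_m\,dr$ converges in $L^2(\PP_{s,z})$, locally uniformly in $t$, and
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\E^n_{s,z}\sup_{s\le t\le T}\Big|\int_s^t\varphi(b_n-b_m)\,dr\Big|^2=0.
\]
For fixed $m$, the integral of $\varphi b_m$ is a continuous functional of the path. In the martingale identities for $\PP^n_{s,z}$ we can therefore replace $b_n$ by $b_m$, let $n\to\infty$, and then let $m\to\infty$. So $\PP_{s,z}$ solves the martingale problem.

Use the same argument with $\varphi=1$ on large compact sets. By tightness, the law of $(Z,\int_s^\cdot b_n\,dr)$ under $\PP^n_{s,z}$ converges to that of $(Z,\lim_m\int_s^\cdot b_m\,dr)$ under $\PP_{s,z}$. Under $\PP^n_{s,z}$, the process $(V-v+\int_s^\cdot b_n\,dr)/\sqrt2$ is a Brownian motion whose increments are independent of the past of $Z$. This passes to the limit and gives \eqref{limit}.

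\smallskip
\emph{Step 4: Uniqueness.} Let $\eta$ solve the Cauchy problem from time $s'$, and let $\chi\in C_c^\infty((s',\infty))$. Testing with $e^{-t}\chi\varphi$ gives
\[
\langle e^{-t}\chi\eta,(1+L_b)\varphi\rangle=\langle e^{-t}\chi'\eta,\varphi\rangle.
\]
By density this holds for all $\varphi\in\W_{\K^*}^{1,p}$. Take $\varphi=u_f$, which is bounded, continuous and zero for large $t$. Let $\chi$ approximate $\mathbf1_{(s',T)}$ with $T$ large. Weak continuity of $\eta$ gives
\[
\int_{s'}^\infty e^{-t}\langle\eta_t,f(t)\rangle\,dt=e^{-s'}\langle\eta_{s'},u_f(s')\rangle.
\]
So $\eta_{s'}$ determines $\eta$.

Now let $\PP$ be any solution in the Krylov class, and let $\Theta$ be bounded and $\mathcal F_{s'}$-measurable. Put $\eta_t=\E[\Theta;Z_t\in\cdot\,]$ for $t\ge s'$. By \eqref{kr}, Lemma \ref{lem:spaces}(iii) and duality, $\chi\eta\in\W_\K^{1,p'}$. For $\varphi$ supported in $\{t>s'\}$, the martingale property gives
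\[
\langle\eta,L_b\varphi\rangle=\lim_n\langle\eta,L_{b_n}\varphi\rangle=0.
\]
Thus $\eta$ solves the Cauchy problem, and the preceding formula gives \eqref{ident} at deterministic times. Hence $\PP=\PP_{s,z}$. This proves Theorem \ref{thm:sde}(ii). Taking $\Theta=1$ and $s'=s$ also proves Theorem \ref{thm:pde}(iii).

\smallskip
\emph{Step 5: Locally integrable drifts.} Suppose $b_0\in\M^1$. By \eqref{kr}, the occupation measure is absolutely continuous. The convolutions $J_n$ do not increase $\|\cdot\|_*$. So \eqref{additive} and Fatou's lemma give
\[
\E_{s,z}\int_s^Tf(t,Z_t)\,dt\le C\|f\|_*\le C\|f\|_{\M^1}
\]
for compactly supported $0\le f\in\M^1$. Letting $f\uparrow|b|$ proves integrability of the drift.

Use the regularization of Proposition \ref{prop:reg}, and let $D$ be compact. The functions $f_n=\mathbf1_D|b_n-b|$ are bounded in $\M^1$ and tend to zero in $L^1$. By Remark \ref{rem:conv} and \eqref{interp}, both $\|f_n\|_{-1,p}$ and $\|f_n\|_*$ tend to zero. So the limit in \eqref{limit} is the Lebesgue integral of $b$.

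Conversely, consider a weak solution in the usual sense that satisfies \eqref{kr}. The same argument, with $\|\cdot\|_{-1,p}$ in place of $\|\cdot\|_*$, gives $\E\int f_n(t,Z_t)\,dt\to0$ when $D\subset\{t>s\}$. Step 4 only uses test functions supported in $\{t>s\}$, so it applies. This proves Theorem \ref{thm:sde}(iv).

\smallskip
\emph{Step 6: The Gaussian bounds.} If $b=b_0$, then \eqref{H} holds with $q=2$ and $\bs=\bb=0$. The densities $\Gamma_n$ for the drifts $J_nb$ satisfy \eqref{gauss} uniformly, by Section \ref{sec:gauss}. By \eqref{sf}, \eqref{holder} and time reversal, they are locally uniformly H\"older continuous in both arguments on $\{s<t\}$. They therefore converge locally uniformly to a continuous transition density of the limiting process, which satisfies \eqref{gauss}. \qed

\appendix

\section{Proof of Lemma \ref{lem:spaces}}\label{app:spaces}

By time reversal it suffices to consider $\W_\K$.

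(i) Bouchut \cite{Bou} proved that $\|Yu\|_2+\|\Delta_vu\|_2+\||k|^{2/3}\hat u\|_2\le C\|\K u\|_2$. The Kato--Heinz inequality \cite{Kat} states that for maximal accretive $T_1,T_2$, a bound $\|T_1u\|\le C\|T_2u\|$ on the domain of $T_2$ implies $\|T_1^{1/2}u\|\le C'\|T_2^{1/2}u\|$. Take $T_2=\A$ and $T_1=|\sigma|$, $-\Delta_v$, $|k|^{2/3}$ in turn. This gives $\W_\K^{1,2}\subset\cH$, and likewise for $\K^*$. The reverse inclusion follows from
\[
|\langle\A^{1/2}u,f\rangle|=|\langle\A u,(\A^*)^{-1/2}f\rangle|\le C\|u\|_\cH\|f\|_2.
\]

(ii) First let $p=2$. Let $u^r$ be the truncation of $u$ to velocity frequencies $|\nu|\le1/r$. Then
\[
\|\Omega_ru\|_2\le\sup_{\xi\in B_r}\|u(\cdot\circ\xi)-u-w\cdot\nabla_vu^r\|_2.
\]
Write $\xi=(0,0,w)\circ(s,y-sw,0)$. Up to a right translation, the expression splits into two Fourier multipliers applied to $u$. One acts in $(t,x)$ and is bounded by $C\min(1,r^2|\sigma|+r^3|k|)$. The other acts in $v$ and is bounded by $C\min(1,r^2|\nu|^2)$. Squaring and integrating against $r^{-3}dr$ gives $\|Su\|_2\le C\|u\|_\cH$. For $\Omega^x_r$, take $h$ to be the truncation to $|k|\le r^{-3}$. This gives $\|S^xu\|_2\le C\||k|^{1/3}\hat u\|_2$.

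For other $p$ we use the vector-valued Calder\'on--Zygmund theorem on spaces of homogeneous type \cite{GLY}. An $L^2$-bounded operator with a Banach-valued kernel $\mathbf K$ of size $O(D^{-Q})$ is bounded on all $L^p$, $1<p<\infty$, provided that
\begin{equation}\label{cz}
\|\mathbf K(\zeta,\xi)-\mathbf K(\zeta',\xi')\|\le CD^{-Q}(a/D)^{1/6}\qquad\text{for }a\le cD.
\end{equation}
Here $D=d_*(\zeta,\xi)$ and $a=d_*(\zeta,\zeta')+d_*(\xi,\xi')$.

The kernel $K$ of $\A^{-1/2}$ is $\pi^{-1/2}(t-s)^{-1/2}e^{-(t-s)}$ times Kolmogorov's Gaussian. Its left-invariant derivatives of degree $j\ge0$, in either argument, are $O(D^{1-Q-j}(1+D)^{-N})$ for every $N$. So the theorem applies to $\nabla_v\A^{-1/2}$.

For $S$, use the kernel $\mathbf K=(r^{-1}K(\zeta\circ\delta_r\cdot,\xi))_r$, with values in $L^2((0,3),dr/r;L^1(B_1)/\mathcal P)$. For $\theta\in B_r$ the group law gives $d_*(\zeta\circ\theta,\zeta'\circ\theta)\le a'$, where $a'=C(a+a^{1/3}r^{2/3})$.

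If $r\le cD$, the $r$-component of the difference in \eqref{cz} is at most
\[
C\min\big(rD^{-1-Q},\ r^{-1}a^{1/3}D^{2/3-Q}\big),
\]
by Taylor's formula and the mean value inequality respectively. If $r\ge cD$, split the integral over $B_r$ at distance $Ca'$ from the singularity. This bounds the component by
\[
Cr^{-Q-1}a'\log(2+r/a')\le Cr^{-Q}(a/r)^{1/6}.
\]
Integrating the squares in $r$ gives \eqref{cz}. The size bound follows in the same way.

(iii) We have $\A^{1/2}h\A^{-1/2}=h+\A^{1/2}[h,\A^{-1/2}]$, and
\[
\A^{1/2}[h,\A^{-1/2}]=\frac1\pi\int_0^\infty\A^{1/2}(\mu+\A)^{-1}\big((\K h)-2\nabla_vh\cdot\nabla_v\big)(\mu+\A)^{-1}\frac{d\mu}{\sqrt\mu}.
\]
Both $\A^{1/2}(\mu+\A)^{-1}$ and $\nabla_v(\mu+\A)^{-1}$ have norm $O((1+\mu)^{-1/2})$ on $L^p$, so the integral converges in norm. The case of order $-1$ follows by duality.

(iv) This is a Fefferman--Phong inequality, and we adapt the proof of \cite[Proposition 5.3]{JKY}. Let $I_1$ have kernel $D^{1-Q}$. Suppose first that $g$ is supported in a unit ball and $\|g\|_{\M^q}=1$. Its Morrey bound then holds for all radii. Choose $p<q_1<q$ and put $G=(\sM|g|^{q_1})^{1/q_1}\ge|g|$. By \cite[Proposition 5.1]{JKY}, $G$ has bounded Morrey norm, and $\sM(G^a)\le CG^a$ for $1<a<q_1$. Hedberg's inequality \cite[Proposition 5.2]{JKY} then gives $I_1(G^a)\le CG^{a-1}$ for these $a$.

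Take $a>1$ so close to $1$ that $a<q_1$ and $1+a(p-1)<q_1$. For $f\ge0$, H\"older's inequality gives $(I_1f)^p\le(I_1G^a)^{p-1}I_1(f^pG^{-a(p-1)})$. By the symmetry of $I_1$,
\[
\int G^p(I_1f)^p\le C\int I_1(G^{1+a(p-1)})\,f^pG^{-a(p-1)}\le C\|f\|_p^p.
\]
For general $g$, sum over a covering by unit balls with bounded overlap, using the rapid decay of $K$. \qed

\section{Morrey and Besov class drifts}\label{app:examples}

We prove Proposition \ref{prop:examples}. Rescaling increases the norms on the right sides by at most a fixed factor. So it suffices to estimate $[b]_1(0)$, which is immediate in each case, and $\int_0^1\int_{B_1}[b]_r^2\,r\,dr$. Normalize the right sides to $1$.

For $g\in\M^1$ we have $[g]_r\le C/r$ and $\int_{B_1}[g]_r\le C$. Hence $\int_{B_1}[g]_r^2\le C/r$, which is enough.

For $h\in L^\infty$ we may assume that $h$ is supported in $B_2$. Split $\nabla_vh$ at the velocity frequency $|\nu|=1/r$. In the high-frequency part, move $\Delta_v$ onto the test function. This bounds $\|[\nabla_vh]_r\|_2$ by $C$ times the $L^2$ norm of the multiplier $\min(|\nu|,r^{-2}|\nu|^{-1})$ applied to $h$. The square of this multiplier has integral $1$ with respect to $r\,dr$.

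Finally let $F\in L^\infty_tB^{-1/3}_{\infty,\infty}$. Multiply $F$ by a cutoff in $(t,x)$ equal to $1$ on the projection of $B_2$. The result lies in $L^2_tB^{-1/3}_{2,\infty}$, so
\[
\int_\R\int_{|k|\le2^j}|\hat F(\tau,k)|^2\,dk\,d\tau\le C2^{2j/3},\qquad j\ge0.
\]
The pairings that define $[F]_r(t,x,v)$ have the form
\[
\int F(t+r^2s,\ x+r^2sv+r^3y)\,\psi(s,y)\,ds\,dy,
\]
where $\psi$ is supported in the unit box and bounded in $C^{d+2}$. Expand
\[
\psi=\sum_{n\in\mathbb Z^{1+d}}c_ne^{in\cdot(s,y)}\psi_0,\qquad |c_n|\le C(1+|n|)^{-d-2},
\]
with a fixed cutoff $\psi_0$. The bound on $c_n$ is summable and uniform in $\psi$. So it suffices to treat one term, uniformly in $n$. That term is a Fourier multiplier in $(t,x)$ bounded by $C(1+|r^2\sigma+n_0|)^{-1}$. Moreover,
\[
\int_{|v|\le1}\frac{dv}{(1+|r^2(\tau+v\cdot k)+n_0|)^2}\le C\min\Big(1,\frac1{r^2|k|}\Big).
\]
Consequently,
\[
\int_{B_1}[F]_r^2\le C\sum_{j\ge0}2^{2j/3}\min(1,r^{-2}2^{-j})\le Cr^{-4/3},
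\]
which is integrable on $(0,1)$ with respect to $r\,dr$. \qed

\begin{thebibliography}{99}
\bibitem{Ame} A. Amenta, \emph{Tent spaces over metric measure spaces under doubling and related assumptions}, Oper. Theory Adv. Appl. 240 (2014), 1--29.
\bibitem{Bou} F. Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. 81 (2002), 1135--1159.
\bibitem{Cha} P.-E. Chaudru de Raynal, \emph{Weak regularization by stochastic drift: result and counter example}, Discrete Contin. Dyn. Syst. 38 (2018), 1269--1291.
\bibitem{CHZ} Z. Chen, Z. Hao and X. Zhang, \emph{Kinetic SDEs with subcritical distributional drifts}, arXiv preprint (2025).
\bibitem{CR} Z. Chen and C. Ren, \emph{Kinetic Fokker--Planck equations with drifts in a supercritical range}, arXiv:2609.02385.
\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.
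\bibitem{CMS} R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985), 304--335.
\bibitem{Dav} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987), 319--333.
\bibitem{Dor} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985), 21--31.
\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot and A. Vasseur, \emph{Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa 19 (2019), 253--295.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.
\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. 104 (2009), 296--310.
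\bibitem{GP} L. Gr\"afner and N. Perkowski, \emph{Weak well-posedness of energy solutions to singular SDEs with supercritical distributional drift}, arXiv:2407.09046.
\bibitem{Hor} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.
\bibitem{JKY} J.-F. Jabir, D. Kinzebulatov and C. Yue, \emph{Kinetic SDEs and kinetic Fokker--Planck equations with critical Morrey-type drifts, and local blow-ups}, arXiv:2610.17319.
\bibitem{Kap} S. Kaplan, \emph{Abstract boundary value problems for linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 20 (1966), 395--419.
\bibitem{Kat} T. Kato, \emph{A generalization of the Heinz inequality}, Proc. Japan Acad. 37 (1961), 305--308.
\bibitem{KV} D. Kinzebulatov and R. Vafadar, \emph{SDEs with critical general distributional drifts: sharp solvability and blow-ups}, arXiv:2506.09244.
\bibitem{KT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. 157 (2001), 22--35.
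\bibitem{Mey} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.
\bibitem{Osa} H. Osada, \emph{Diffusion processes with generators of generalized divergence form}, J. Math. Kyoto Univ. 27 (1987), 597--619.
\bibitem{PP} A. Pascucci and S. Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic equations}, Commun. Contemp. Math. 6 (2004), 395--417.
\bibitem{QX} Z. Qian and G. Xi, \emph{Parabolic equations with singular divergence-free drift vector fields}, J. Lond. Math. Soc. 100 (2019), 17--40.
\bibitem{RZ} C. Ren and X. Zhang, \emph{Heat kernel estimates for kinetic SDEs with drifts being unbounded and in Kato's class}, Bernoulli 31 (2025).
\bibitem{SSSZ} G. Seregin, L. Silvestre, V. \v Sver\'ak and A. Zlato\v s, \emph{On divergence-free drifts}, J. Differential Equations 252 (2012), 505--540.
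\end{thebibliography}

\end{document}
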